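\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sha}{\operatorname{Sha}}

\begin{document}

\title[On the density of central values]{On the density of central values of $L$-functions of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pazuki and Pengo asked whether central values of $L$-functions of abelian varieties have the Northcott property. We show that over $\F_q(t)$ this fails near every positive real number. For a set of $q$ which meets every characteristic and contains almost all primes, the central values of elliptic curves over the fixed field $\F_q(t)$ are dense in $\R_{\geq 0}$. For every $q$, the same holds for abelian varieties of each dimension $g\geq 12$. We deduce this from the density in $\C$ of the values of zeta functions of quadratic extensions at a fixed point of the critical line. We also construct non-zero central values of size at most $\exp(-(2+o(1))h\log\log h/\log h)$, where $h$ is the height.
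\end{abstract}
\maketitle

\section{Introduction}

\subsection{Special values as heights}
A real function on a set has the \textit{Northcott property} if its sublevel sets are finite. Pazuki and Pengo \cite{PP} proposed to treat special values of $L$-functions as heights, and obtained Northcott properties to the left of the critical strip. Their last section leaves open the case of the leading coefficient $L^\ast(A,1)$ attached to an abelian variety. They relate it to the Brauer--Siegel problem of Hindry \cite{Hi} and Hindry--Pacheco \cite{HP}, and to Watkins's prediction \cite{Wa} that the product of the regulator and the order of the Tate--Shafarevich group is bounded for infinitely many elliptic curves over $\mathbb{Q}$.

This leads to two questions. Where do central values accumulate, and how small can they be without vanishing?

\subsection{Values on the critical line}
Over $\mathbb{Q}$, the moment bounds of Radziwi\l\l{} and Soundararajan \cite{RS}, combined with Vatsal's non-vanishing theorem \cite{Va}, show that non-zero central values accumulate at $0$. Bounds of this kind do not locate a value in a prescribed short interval. The corresponding problem for the Riemann zeta function is Ramachandra's conjecture that $\zeta(1/2+i\R)$ is dense in $\C$. Kowalski and Nikeghbali \cite{KN} proved function field analogues of this conjecture by equidistribution, which requires the constant field to grow. We know of no earlier density theorem for central values of elliptic curves over a fixed global field.

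For zeta functions of function fields with a fixed constant field, the Northcott property has been studied by G\'en\'ereux, Lal\'in and Li \cite{GLL}.

\subsection{Main results}
Throughout, $K=\F_q(t)$, and $L$-functions include the Euler factors at all places of $K$. We put $q_0:=q$ if $q$ is odd, and $q_0:=\sqrt q$ if $q$ is a power of $4$. We call $q$ \textit{suitable} if $q_0$ is defined and $q_0+1$ is divisible by two distinct odd primes. The smallest example is $q=29$. By Dirichlet's theorem, the suitable primes have density one.

\begin{theorem}[Density of central values]\label{thm:centre}
\leavevmode
\begin{itemize}
\item[(i)] Let $q$ be suitable, and let $E_0$ be an ordinary elliptic curve over $\F_q$. As $E$ runs over the quadratic twists of $E_0$ over $K$, the non-zero values $L(E,1)$ are dense in $\R_{\geq 0}$.
\item[(ii)] Let $q$ be any prime power, and let $g\geq 12$. As $A$ runs over the abelian varieties of dimension $g$ over $K$, the positive values $L(A,1)$ are dense in $\R_{\geq0}$. If $q$ is odd, it is enough that $g\geq 6$.
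\end{itemize}
\end{theorem}

In particular, $L^\ast(\cdot,1)$ has neither the Northcott nor the Bogomolov property of \cite{PP} on these sets. Theorem \ref{thm:centre} follows from a statement of Ramachandra type, in which the point is fixed and the quadratic extension varies.

\begin{theorem}\label{thm:line}
Let $q$ be suitable, and let $\tau\in\R$ be such that $q^{i\tau}$ is not a root of unity. As $F$ runs over the separable quadratic extensions of $K$ with constant field $\F_q$, the values $\zeta_F(1/2+i\tau)$ are dense in $\C$.
\end{theorem}

The proof has two steps. In Section \ref{sec:curves} we construct hyperelliptic curves whose zeta functions have numerator $\Phi(w^N)/(1-w)$. Here $w$ is a monomial in $q^{-s}$, the polynomial $\Phi$ does not depend on $N$, and $N$ runs over a semigroup generated by two primes. In Section \ref{sec:line} we use Furstenberg's theorem \cite{Fu} to move $w^N$ densely around the unit circle, and we then vary $\Phi$.

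The idea of twisting a constant elliptic curve by a supersingular quotient of a Fermat curve is due to Tate and Shafarevich \cite{TS}, who used it to obtain large ranks. We use forms of these quotients defined by a torsor under a torus. For these forms the usual product over the divisors of $N$ collapses to a single term.

We now turn to the second question. For an elliptic curve $E$ over $K$ with minimal discriminant $\Delta_E$, let $h(E):=\frac1{12}\deg(\Delta_E)\log q$.

\begin{theorem}[Small central values]\label{thm:small}
Let $q$ be odd.
\begin{itemize}
\item[(i)] Every ordinary elliptic curve over $\F_q$ has a sequence of quadratic twists $E$ over $K$ such that $h=h(E)\to\infty$ and
\[
0<L(E,1)\leq\exp\left(-(2+o(1))\,\frac{h\log\log h}{\log h}\right).
\]
Along this sequence $\Sha(E/K)$ is finite, and
\[
\frac{\log|\Sha(E/K)|}{h}\leq 1-(2+o(1))\,\frac{\log\log h}{\log h}.
\]
\item[(ii)] If $q\equiv1\pmod 4$, there is an elliptic curve $E$ over $K$ with $h(E)=\frac{q+1}{2}\log q$ for which $E(K)$ and $\Sha(E/K)$ are both trivial.
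\end{itemize}
\end{theorem}

We prove this in Section \ref{sec:small}. By (i), the Northcott property is not restored if one multiplies $L^\ast(E,1)$ by $\exp(Ch/\log h)$, for any constant $C$. By (ii), no Brauer--Siegel theorem for elliptic curves holds uniformly in the constant field, even in a fixed odd characteristic and with $\deg(\Delta_E)\to\infty$. Twists of constant curves were already proposed as a source of small values in \cite{HP}.

\subsection{Outlook}
Our curves are isotrivial, and we prove nothing over number fields. Theorem \ref{thm:centre}(i) remains open when $q$ is not suitable. We also do not decide whether, over a \textit{fixed} field, the Brauer--Siegel ratio of elliptic curves can have a limit point below $1$, as Hindry and Pacheco expect. Remark \ref{rmk:baker} shows that our family cannot provide such a limit point.

\section{A family of supersingular curves}\label{sec:curves}

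In this section we assume only that $q_0$ is defined. We compute the zeta functions of certain hyperelliptic curves in terms of the factorisation of a binomial, and then choose binomials with very few factors.

\subsection{Gauss sums}
\begin{definition}
An odd integer $n\geq1$ is \textit{admissible} if it is prime to $q$ and $-q_0$ has odd order modulo $n$.
\end{definition}

Divisors and least common multiples of admissible integers are admissible. For a multiplicative character $\chi$ and an additive character $\psi$ of a finite field, we write $G(\chi,\psi):=\sum_{x\neq0}\chi(x)\psi(x)$. The following evaluation goes back to Stickelberger.

\begin{lemma}\label{lem:gauss}
Let $n$ be admissible, let $\F=\F_{q_0^{2j}}$, and let $\rho\neq1$ be a character of $\F^\times$ with $\rho^n=1$.
\begin{itemize}
\item[(i)] If $q$ is even and $\psi(x)=(-1)^{\operatorname{Tr}_{\F/\F_2}(x)}$, then $G(\rho,\psi)=-(-q_0)^j$.
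\item[(ii)] If $q$ is odd, $\lambda$ is the quadratic character of $\F$ and $\chi\in\{\rho,\rho\lambda\}$, then
\[
J(\chi,\lambda):=\sum_{v\neq0}\chi(v)\lambda(1-v)=-(-q_0)^j.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be the order of $\rho$, and let $r$ be the order of $-q_0$ modulo $e$. Then $r$ is odd and divides $2j$, so $r\mid j$. With $R:=q_0^r$ we have $e\mid R+1$ and $\F_{R^2}\subseteq\F$.

Choose a non-trivial additive character $\psi_0$ of $\F_{R^2}$ which is trivial on $\F_R$. It is non-trivial on every other $\F_R$-line, since two lines span $\F_{R^2}$. Let $\chi_0\neq1$ be a character of $\F_{R^2}^\times$ with $\chi_0^{R+1}=1$. It is trivial on $\F_R^\times$, which consists of $(R+1)$-th powers. Summing line by line gives
\[
G(\chi_0,\psi_0)=R-\sum_{x\in\F_{R^2}^\times/\F_R^\times}\chi_0(x)=R.
\]
Every character $\chi\neq1$ of $\F^\times$ with $\chi^{R+1}=1$ is the composite of such a $\chi_0$ with the norm. Put $\psi=\psi_0\circ\operatorname{Tr}_{\F/\F_{R^2}}$. The Hasse--Davenport relation \cite[Chapter 11]{IR} gives
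\[
-G(\chi,\psi)=(-G(\chi_0,\psi_0))^{j/r}=(-R)^{j/r}=(-q_0)^j.
\]
In characteristic two the absolute trace of $\F_{R^2}$ vanishes on $\F_R$, so we may use it to define $\psi_0$. This proves (i). In odd characteristic $2e\mid R+1$, so the formula applies to the three non-trivial characters $\chi$, $\lambda$ and $\chi\lambda$. Then (ii) follows from $J(\chi,\lambda)=G(\chi,\psi)G(\lambda,\psi)/G(\chi\lambda,\psi)$.
\end{proof}

\subsection{Zeta functions}
Let $U:=\{c\in\F_{q_0^2}: c^{q_0+1}=1\}$. For $n$ admissible and $c\in U$ we define a smooth, projective and geometrically irreducible curve $C_{n,c}$ over $\F_q$, as a double cover of the $t$-line.

If $q$ is even, $C_{n,c}$ is the curve $y^2+y=ct^n$.

If $q$ is odd, fix $\omega\in\F_{q^2}^\times$ with $\omega^q=-\omega$, and put
\[
D_{n,c}(a,b):=c\,(a+b\omega)^{2n}+c^{-1}(a-b\omega)^{2n}.
\]
This binary form has coefficients in $\F_q$, because $c^q=c^{-1}$. It has $2n$ distinct zeros, because $2n$ is prime to $q$. We let $C_{n,c}$ be the curve $y^2=D_{n,c}(t,1)$.

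In both cases we write the zeta function of $C_{n,c}$ as $P_{n,c}(T)/((1-T)(1-qT))$, and we set
\begin{equation}\label{eq:w}
w=w(T):=\begin{cases}-qT^2&\text{if $q$ is odd,}\\ -q_0T&\text{if $q$ is even.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:zeta}
Let $d_1,\dots,d_u$ be the degrees of the irreducible factors of $X^n-c$ over $\F_{q_0^2}$. Then
\[
P_{n,c}(T)=\frac{1}{1-w}\prod_{i=1}^u(1-w^{d_i}).
\]
\end{proposition}

\begin{proof}
Put $S_m:=|C_{n,c}(\F_{q^m})|-q^m-1$, so that $\log P_{n,c}(T)=\sum_{m\geq1}S_mT^m/m$. Let $\nu_j$ be the number of roots of $X^n-c$ in $\F=\F_{q_0^{2j}}$. Then
\[
\nu_j=\sum_{d_i\mid j}d_i=\sum_{\rho^n=1}\rho(c),
\]
where $\rho$ runs over characters of $\F^\times$. By the first equality, it is enough to prove that
\begin{equation}\label{eq:log}
\log P_{n,c}(T)=-\sum_{j\geq1}(\nu_j-1)\frac{w^j}{j}.
\end{equation}

Suppose first that $q$ is even, so that $\F=\F_{q^j}$. The curve has one point at infinity, and Lemma \ref{lem:gauss}(i) gives
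\[
S_j=\sum_{x\in\F}\psi(cx^n)=\sum_{\rho^n=1,\ \rho\neq1}\rho(c)^{-1}G(\rho,\psi)=-(-q_0)^j(\nu_j-1).
\]
This is \eqref{eq:log}.

Now let $q$ be odd, and let $\lambda$ be the quadratic character of $\F_{q^m}$. Then $S_m$ is the sum of $\lambda(D_{n,c}(a,b))$ over $(a:b)\in\mathbb{P}^1(\F_{q^m})$.

If $m$ is odd, then $\F_{q^{2m}}=\F_{q^m}(\omega)$. Writing $z=a+b\omega$, we get
\[
(q^m-1)S_m=\sum_{z\in\F_{q^{2m}}^\times}\lambda\bigl(\operatorname{Tr}_{\F_{q^{2m}}/\F_{q^m}}(cz^{2n})\bigr).
\]
The substitution $z\mapsto\omega z$ multiplies the trace by $(\omega^2)^n$, which is a non-square in $\F_{q^m}$. Hence $S_m=0$.

If $m=2j$, we can use $a+b\omega$ and $a-b\omega$ as coordinates over $\F=\F_{q^m}$. Both $-1$ and $c$ lie in $U$, so they are $(q-1)$-th powers in $\F_{q^2}$, and in particular squares. Therefore
\[
S_{2j}=2+\sum_{x\in\F^\times}\lambda(1+c^2x^{2n})=2+\sum_{\chi^{2n}=1}\chi(-c^{-2})J(\chi,\lambda).
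\]
The characters $\chi=1$ and $\chi=\lambda$ contribute $-1$ each. The others come in pairs $\{\rho,\rho\lambda\}$ with $\rho^n=1$ and $\rho\neq1$. Both members of a pair take the value $\rho^{-2}(c)$ at $-c^{-2}$. Since $n$ is odd, $\rho\mapsto\rho^{-2}$ permutes these $\rho$, and Lemma \ref{lem:gauss}(ii) gives
\[
S_{2j}=-2(-q)^j(\nu_j-1).
\]
This proves \eqref{eq:log}.
\end{proof}

\subsection{Binomials with few factors}
Assume now that $q$ is suitable. Fix two distinct odd primes $\ell_1,\ell_2$ dividing $q_0+1$, and let
\[
\Sigma:=\{\ell_1^a\ell_2^b: a,b\geq0\}.
\]
For an odd integer $r\geq 1$ put
\begin{equation}\label{eq:mr}
m_r:=\frac{q_0^r+1}{q_0+1}=\sum_{i=0}^{r-1}(-q_0)^i.
\end{equation}
This integer is odd and divides $(-q_0)^r-1$. Hence it is admissible, whether or not $q$ is suitable.

\begin{proposition}\label{prop:collapse}
Let $r$ be an odd prime not dividing $q_0+1$. Then $k_r:=(m_r-1)/r$ is an integer. Put
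\[
\Phi_r(v):=(1-v)(1-v^r)^{k_r}.
\]
There is $c\in U$ such that, for every $N\in\Sigma$, the integer $m_rN$ is admissible and
\[
P_{m_rN,c}(T)=\frac{\Phi_r(w^N)}{1-w}.
\]
\end{proposition}

\begin{proof}
Write $m=m_r$ and $\varphi(x)=x^{q_0^2}$. Since $-q_0\equiv1\pmod{\ell_1\ell_2}$, the order of $-q_0$ modulo $N$ lies in $\Sigma$. Thus $N$ is admissible. By \eqref{eq:mr} we have $m\equiv r\pmod{q_0+1}$. So $m$ is prime to $q_0+1$, hence to $N$, and $mN$ is admissible.

If $e>1$ divides $m$, then $e\nmid q_0+1$. Hence $-q_0$ has order exactly $r$ modulo $e$, and so does $q_0^2$. It follows that $\varphi$ acts on the $m$-th roots of unity with one fixed point and $k_r$ cycles of length $r$.

Let $\gamma$ generate $U$. Neither $\ell_1$ nor $\ell_2$ divides the index $q_0-1$ of $U$ in $\F_{q_0^2}^\times$, and both divide $|U|$. So $\gamma$ is not an $\ell_i$-th power in $\F_{q_0^2}$, for $i=1,2$. As $N$ is odd, this implies that $X^N-\gamma$ is irreducible over $\F_{q_0^2}$ \cite[Chapter VI, Theorem 9.1]{La}. Thus $\varphi$ permutes its roots in a single cycle.

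Take $c=\gamma^m$. Since $m$ and $N$ are coprime, every root of $X^{mN}-c$ is uniquely a product $\zeta\xi$ with $\zeta^m=1$ and $\xi^N=\gamma$. Since $r$ is prime to $N$, the cycles of $\varphi$ on these pairs are one of length $N$ and $k_r$ of length $rN$. We conclude by Proposition \ref{prop:zeta}.
\end{proof}

\section{Special values on the critical line}\label{sec:line}

We now combine Proposition \ref{prop:collapse} with the following result.

\begin{theorem}[Furstenberg {\cite[Theorem IV.1]{Fu}}]\label{thm:fur}
Let $\ell_1,\ell_2$ be distinct primes, and let $w\in\C$ have modulus one. If $w$ is not a root of unity, then $\{w^{\ell_1^a\ell_2^b}:a,b\geq0\}$ is dense in the unit circle $S^1$.
\end{theorem}

It matters here that no $w$ of infinite order is excluded. The points that we need are algebraic, so a statement valid for almost every $w$ would not be enough.

\subsection{Function fields}
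We first show that the curves $\Phi_r(S^1)$ fill out the plane.

\begin{lemma}\label{lem:curves}
The union of the sets $\Phi_r(S^1)$, over the odd primes $r\nmid q_0+1$, is dense in $\C$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of this union. We let $r\to\infty$ along a sequence on which $k_r$ is constant modulo $6$, and put $\epsilon:=e^{i\pi k_r/3}$. Note that $k_r\to\infty$.

Fix $b\in\R$ and $\beta\in[0,\pi/2]$, and let $\theta_r:=\pi/3+b/k_r$. The $r$-th roots of $-e^{2i\theta_r}$ are equally spaced on $S^1$, so we can choose one of them, say $v_r$, with $v_r\to-e^{2i\beta}$. Then $1-v_r\to2e^{i\beta}\cos\beta$. Moreover $2\cos\theta_r=1-\sqrt3\,b/k_r+O(k_r^{-2})$, whence
\[
(1-v_r^r)^{k_r}=\bigl(2e^{i\theta_r}\cos\theta_r\bigr)^{k_r}\longrightarrow\epsilon\,e^{ib-\sqrt3\,b}.
\]
It follows that
\begin{equation}\label{eq:limit}
2\epsilon\,e^{i(b+\beta)}e^{-\sqrt3\,b}\cos\beta\in Z.
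\end{equation}

Given $z\in\C^\times$, write $z=\epsilon|z|e^{i\eta}$. We choose the argument $\eta$ so negative that $2e^{-\sqrt3\,\eta}>|z|$. The continuous function $\beta\mapsto2e^{-\sqrt3(\eta-\beta)}\cos\beta$ exceeds $|z|$ at $0$ and vanishes at $\pi/2$. So it equals $|z|$ for some $\beta$. Taking $b=\eta-\beta$ in \eqref{eq:limit} shows that $z\in Z$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $q$ be suitable. Let $T_0\in\C$ satisfy $|T_0|=q^{-1/2}$, and assume that $qT_0^2$ is not a root of unity. Then the numbers $P_{n,c}(T_0)$, with $n$ admissible and $c\in U$, are non-zero and dense in $\C$.
\end{proposition}

\begin{proof}
By \eqref{eq:w}, the number $w=w(T_0)$ has modulus one and is not a root of unity. Hence $P_{n,c}(T_0)\neq0$ by Proposition \ref{prop:zeta}. For each fixed $r$, Proposition \ref{prop:collapse} and Theorem \ref{thm:fur} show that the closure of our set contains $(1-w)^{-1}\Phi_r(S^1)$. Lemma \ref{lem:curves} finishes the proof.
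\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $T_0=q^{-1/2-i\tau}$, and let $F$ be the function field of $C_{n,c}$. Then
\[
\zeta_F(1/2+i\tau)=\frac{P_{n,c}(T_0)}{(1-T_0)(1-qT_0)}.
\]
The denominator is non-zero and does not depend on $F$, so Proposition \ref{prop:dense} applies.
\end{proof}

\subsection{Abelian varieties}
Let $E_0$ be an ordinary elliptic curve over $\F_q$, with Frobenius eigenvalues $\alpha$ and $\overline\alpha$. Since $E_0$ is ordinary, $\alpha/\overline\alpha$ is not a root of unity. Let $\chi$ be the character of the quadratic extension $\F_q(C_{n,c})/K$, and let $E_{n,c}$ be the twist of $E_0$ by $\chi$.

The Euler factor of $E_{n,c}$ at a place $v$ of degree $d$ is
\[
\bigl(1-\chi(v)\alpha^dq^{-ds}\bigr)^{-1}\bigl(1-\chi(v)\overline\alpha^{\,d}q^{-ds}\bigr)^{-1},
\]
where $\chi(v)=0$ if $v$ is ramified. The $L$-function of $\chi$ is $P_{n,c}(q^{-s})$. Therefore we have $L(E_{n,c},s)=P_{n,c}(\alpha q^{-s})P_{n,c}(\overline\alpha q^{-s})$, and
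\begin{equation}\label{eq:central}
L(E_{n,c},1)=|P_{n,c}(\alpha/q)|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:centre}]
The point $T_0=\alpha/q$ satisfies $|T_0|=q^{-1/2}$ and $qT_0^2=\alpha/\overline\alpha$. So (i) follows from \eqref{eq:central} and Proposition \ref{prop:dense}.

For (ii), consider the factorisation
\[
q^6+1=(q^2+1)(q^4-q^2+1).
\]
The first factor exceeds $2$ and is not divisible by $4$, so it has an odd prime divisor. The second is odd and exceeds $1$. Their greatest common divisor divides $3$, and $3\nmid q^2+1$. Hence $q^6+1$ has two distinct odd prime divisors. Thus $q^d$ is suitable, where $d=6$ for odd $q$ and $d=12$ for even $q$.

Ordinary elliptic curves exist over every finite field. By (i), the positive central values of elliptic curves $E$ over $K':=\F_{q^d}(t)$ are therefore dense in $\R_{\geq0}$. The Weil restriction $\operatorname{Res}_{K'/K}E$ has dimension $d$ and has the same $L$-function as $E$.

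Finally, fix a constant elliptic curve $E_1$ over $K$, with Frobenius eigenvalue $\alpha_1$. Its central value is the positive number $\kappa=|1-\alpha_1/q|^{-2}|1-\alpha_1|^{-2}$. The abelian varieties $A=\operatorname{Res}_{K'/K}E\times E_1^{g-d}$ have dimension $g$ and satisfy $L(A,1)=\kappa^{g-d}L(E,1)$.
\end{proof}

\begin{example}
Let $q=29$, let $c$ generate the group $U$ of order $30$, and let $N=3^a5^b$. Then $X^N-c$ is irreducible over $\F_{q^2}$. With $a_N:=\alpha^N+\overline\alpha^{\,N}$, Proposition \ref{prop:zeta} and \eqref{eq:central} give
\[
L(E_{N,c},1)=q^{1-N}(a_N/a_1)^2.
\]
By Theorem \ref{thm:fur}, these values alone are dense in $[0,4q/a_1^2]$.
\end{example}

\section{Small central values}\label{sec:small}

In this section $q$ is any odd prime power, and $E=E_{n,c}$ is as above. Here $w(\alpha/q)=-\alpha/\overline\alpha$, and we denote this number by $w$. By Proposition \ref{prop:zeta} and \eqref{eq:central},
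\begin{equation}\label{eq:product}
L(E,1)=|1-w|^{-2}\prod_{i=1}^u|1-w^{d_i}|^2>0.
\end{equation}

\subsection{Arithmetic invariants}
The twist $E$ has good reduction away from the $2n$ geometric zeros of $D_{n,c}$. At each of these zeros its minimal discriminant has order $6$. Hence
\begin{equation}\label{eq:height}
h(E)=n\log q.
\end{equation}

By the theorems of Tate \cite{Ta} and Milne \cite{Mi}, if a non-constant elliptic curve over $K$ has non-zero central value, then $E(K)$ and $\Sha(E/K)$ are finite and the Birch and Swinnerton-Dyer formula holds. In our case it reads
\begin{equation}\label{eq:bsd}
L(E,1)=q^{1-n}\,\frac{|\Sha(E/K)|\prod_vc_v(E)}{|E(K)|^2},
\end{equation}
where the Tamagawa numbers $c_v(E)$ are positive integers.

The group $E(K)$ consists of the points of $E_0(\F_q(C_{n,c}))$ on which the hyperelliptic involution acts by $-1$. Torsion points of $E_0$ are constant, and the involution fixes them. Therefore
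\begin{equation}\label{eq:torsion}
E(K)\cong E_0(\F_q)[2].
\end{equation}

\subsection{Proof of Theorem \ref{thm:small}}
For (i), write $w=e^{2\pi i\theta}$ with $\theta$ irrational. If $r$ is the denominator of a convergent of $\theta$, then $|1-w^r|\leq2\pi/r$. Consecutive denominators are coprime, so infinitely many of them are odd. We let $r\to\infty$ through these odd denominators, and take $c=1$ and $n=m_r$ as in \eqref{eq:mr}.

Since $q^{2r}\equiv1\pmod n$, all the degrees $d_i$ divide $r$. A root of $X^n-1$ of degree less than $r$ over $\F_{q^2}$ has degree at most $r/3$, so there are $O(q^{2r/3})$ such roots. Consequently $(n+O(q^{2r/3}))/r$ of the $d_i$ are equal to $r$. Each of the other $O(q^{2r/3})$ factors in \eqref{eq:product} is at most $4$. As $n\asymp q^r$, we obtain
\[
\log L(E,1)\leq\frac{2(n+O(q^{2r/3}))}{r}\log\frac{2\pi}{r}+O(q^{2r/3})=-(2+o(1))\,\frac{n\log r}{r}.
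\]
By \eqref{eq:height} we have $h=n\log q$, so that $\log h\sim r\log q$ and $\log\log h\sim\log r$. This gives the bound for $L(E,1)$. By \eqref{eq:bsd} and \eqref{eq:torsion} we have $|\Sha(E/K)|\leq16\,e^{h}L(E,1)$, which gives the second bound.

For (ii), take $c=1$ and $n=(q+1)/2$, which is odd and admissible. Every integer prime to $q$ and of absolute value at most $2\sqrt q$ is the trace of an ordinary elliptic curve over $\F_q$ \cite[Theorem 4.1]{Wt}. So we may choose $E_0$ with $\alpha+\overline\alpha=1$.

Then $|1-w|^2=1/q$, and $X^n-1$ splits over $\F_{q^2}$. Hence \eqref{eq:product} gives $L(E,1)=q^{1-n}$. The group $E_0(\F_q)$ has odd order $q$, so $E(K)=0$ by \eqref{eq:torsion}. Now \eqref{eq:bsd} shows that $\Sha(E/K)=0$, and \eqref{eq:height} gives the height. \qed

\begin{remark}\label{rmk:baker}
For fixed $q$ and $E_0$, Theorem \ref{thm:small}(i) is optimal among the curves $E_{n,c}$, up to the constant $2$. Indeed, Baker's theorem \cite[Theorem 3.1]{Ba} gives $|1-w^d|\geq(2d)^{-C}$ for all $d\geq1$, where $C$ depends only on $w$. Only $O(\sqrt n)$ roots of $X^n-c$ have degree at most $\frac14\log_qn$ over $\F_{q^2}$. Hence $\sum_i\log(2d_i)\ll n\log\log n/\log n$ as $n\to\infty$, and \eqref{eq:product} yields
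\[
|\log L(E_{n,c},1)|\ll\frac{h\log\log h}{\log h}.
\]
A sequence with $L^\ast(E,1)\leq e^{-\delta h}$ over a fixed field would therefore need a different construction.
\end{remark}

\end{document}
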